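\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\spn}{span}
\newcommand{\eu}[2]{\langle #1,#2\rangle}

\title{The dihedral character of noncrossing partitions\\ via the cluster complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dihedral group acts on the noncrossing partitions of a finite Coxeter group. Cyclic sieving counts the fixed points of its rotations. For the other half of the group, the count was known for symmetric groups. We solve this problem for all finite Coxeter groups. We prove, without the classification, that the partitions fixed by an order-preserving reflection are counted rank by rank by an equivariant $h$-polynomial of the cluster complex. The value of this polynomial at $-1$ counts the fixed points of an order-reversing reflection. We evaluate these numbers in every type. We also show that the fixed maximal chains are counted by the generalized Euler number of the group.
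\end{abstract}

\section{Introduction}

\subsection{Dihedral symmetry of noncrossing partitions}

Let $W$ be an irreducible finite Coxeter group of rank $n\geq2$, with Coxeter number $h$ and degrees $d_1,\dots,d_n$. Split the simple roots into two sets $\Pi_\bullet$ and $\Pi_\circ$ of pairwise orthogonal roots. Let $c_\bullet$ and $c_\circ$ be the corresponding products of simple reflections, and put $c=c_\bullet c_\circ$. With $\ell$ denoting reflection length, the lattice of {\it noncrossing partitions} is
\[
 \NC=\{w\in W \;:\; \ell(w)+\ell(w^{-1}c)=n\}.
\]
It has an anti-automorphism $K$, the {\it Kreweras complement}, and an automorphism $\varphi$:
\[
 K(w)=w^{-1}c,\qquad \varphi(w)=c_\bullet w^{-1}c_\bullet .
\]
They satisfy $K^{2h}=\varphi^2=(K\varphi)^2=1$, so a dihedral group of order $4h$ acts on $\NC$ (see~\cite{armstrong}). To avoid confusion with the reflections of $W$, we call the elements $K^j\varphi$ {\it mirrors}.

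The problem we consider is to find the character of this action. For rotations, the answer is a cyclic sieving phenomenon~\cite{bessisreiner,ast}: the number of fixed points of $K^j$ is the value of $\prod_i[h+d_i]_q/[d_i]_q$ at $q=e^{i\pi j/h}$.

For mirrors, the symmetric group has been treated by Callan and Smiley~\cite{callansmiley} and by Ding~\cite{ding}. It is also one of the basic examples of Rao and Suk's {\it dihedral sieving}~\cite{raosuk}. Stier, Wellman and Xu~\cite{swx} extended another of these examples, triangulations, to all root systems. To our knowledge, the case of noncrossing partitions has remained open beyond type $A$. The type $A$ answer for $\varphi$, which is the above product at $q=-1$, does not generalize: if all degrees are even, this value is $|\NC|$.

Each mirror is conjugate to $\varphi$ or to $\varphi K$. So we have to determine
\[
 F_W(x):=\sum_{w\in\NC,\ \varphi(w)=w}x^{\ell(w)}
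 \qquad\text{and}\qquad
 N_W:=\#\{w\in\NC\;:\;\varphi(w)=K(w)\}.
\]

\subsection{Fixed points via the cluster complex}

Let $\Gamma$ be the cluster complex of Fomin and Zelevinsky~\cite{fz}. Its vertices are the positive roots and the negative simple roots. It has an involutive automorphism $\sigma$, which fixes $-\Pi_\circ$ pointwise and acts as $c_\bullet$ on the other vertices. For a $\sigma$-stable face $f$, let $f_1$ and $f_2$ be the numbers of orbits of size $1$ and $2$ in $f$. Put $a=|\Pi_\circ|$ and $b=|\Pi_\bullet|$.

\begin{theo}\label{theo:main}
We have
\begin{equation}\label{eq:main}
 F_W(x)=\sum_{f\in\Gamma,\ \sigma(f)=f}x^{f_1+2f_2}(1-x)^{a-f_1-f_2}(1+x)^{b-f_2}.
\end{equation}
Moreover, $F_W(x)=x^nF_W(1/x)$.
\end{theo}

The right-hand side is $\det(1-xc_\bullet)$ times the graded trace of $\sigma$ on the face ring of $\Gamma$. It is thus an equivariant $h$-polynomial, of the kind considered by Stembridge~\cite{stembridge}. Note that no bijection between clusters and noncrossing partitions takes $\sigma$ to $\varphi$ in general. In type $A_2$ there is one stable cluster, whereas
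\[
 F_W(x)=(1-x^2)+x(1+x)+x^2=1+x+x^2 .
\]

\begin{theo}\label{theo:reverse}
We have $N_W=F_W(-1)$. This is the number of $\sigma$-stable clusters if $a=b$, and it is $0$ otherwise.
\end{theo}

Both proofs are case-free. Their starting point is the interplay between links in $\Gamma$ and Möbius inversion in $\NC$, which Athanasiadis~\cite{athanasiadis} exploited in the absence of a group action. The new difficulty is that the positive part of $\Gamma$, on which such arguments rest, is not stable under $\sigma$. We replace it with a class of subcomplexes on which the symmetry is linear, and which is closed under taking links.

\subsection{Explicit values and Euler numbers}

Together with cyclic sieving, the next result gives the whole character. The first row of the table is the known one.

\begin{theo}\label{theo:table}
The fixed points of mirrors are counted as follows. In the exceptional types we list the coefficients of $F_W$.
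\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
W&F_W(x)&F_W(1)&N_W\\\hline
A_n&\text{see \cite{ding,raosuk}}&\binom{n+1}{\lfloor (n+1)/2\rfloor}&\frac1{k+1}\binom{2k}{k}\ (n=2k),\ \ 0\ (n\text{ odd})\\
B_n&(1+x)^n&2^n&0\\
D_n,\ n\text{ even}&(1+x)^n&2^n&0\\
D_n,\ n\text{ odd}&(1+x)^n-x(1+x)F_{A_{n-3}}(x)&2^n-\binom{n-1}{(n-1)/2}&0\\
I_2(h),\ h\text{ even}&(1+x)^2&4&0\\
I_2(h),\ h\text{ odd}&1+x+x^2&3&1\\
H_3&1,3,3,1&8&0\\
F_4&1,4,7,4,1&17&1\\
H_4&1,4,8,4,1&18&2\\
E_6&1,4,12,13,12,4,1&47&5\\
E_7&1,7,22,36,36,22,7,1&132&0\\
E_8&1,8,32,58,80,58,32,8,1&278&14
\end{array}
\]
\end{theo}

Let $E(W)$ be the number of $W$-orbits of maximal chains in the intersection lattice of the reflecting hyperplanes. These {\it generalized Euler numbers} were introduced and computed in~\cite{jveuler}. In type $A$ they count alternating permutations.

\begin{theo}\label{theo:euler}
The number of maximal chains of $\NC$ fixed by $\varphi$ is $E(W)$.
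\end{theo}

In type $A$, this is a form of Arnold's count of real polynomials with distinct real critical values~\cite{arnold}.

\subsection{Organization}

Section~\ref{sec:review} reviews noncrossing partitions and clusters in linear terms. Section~\ref{sec:windows} introduces windows and describes their links. Theorems~\ref{theo:main}, \ref{theo:reverse} and~\ref{theo:euler} are proved in Sections~\ref{sec:preserving}, \ref{sec:reversing} and~\ref{sec:chains}. Theorem~\ref{theo:table} is proved in Section~\ref{sec:classical} for the infinite families, and in Appendix~\ref{sec:app} for the other groups.

\section{Noncrossing subspaces and clusters}\label{sec:review}

Our inductions involve reducible groups and arbitrary Coxeter elements. A {\it datum} consists of a Euclidean space $V$ of dimension $n\geq 0$, a root system $\Phi$ spanning $V$ with $(\alpha,\alpha)=2$ for all roots, and a Coxeter element $c$. The reflection associated with $\alpha$ is $t_\alpha$. A positive system $\Phi^+$ is {\it adapted} if its simple roots can be numbered so that $c=s_1\cdots s_n$, where $s_i=t_{\alpha_i}$.

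\subsection{The Euler form}

Define $\eu uv:=((1-c)^{-1}u,v)$. This bilinear form satisfies
\begin{equation}\label{eq:euler}
 \eu uv+\eu vu=(u,v),\qquad \eu vu=-\eu u{c^{-1}v}.
\end{equation}
Fix an adapted positive system, with fundamental weights $\omega_j$. The positive roots made negative by $c^{-1}$ are
\[
 \pi_j:=s_1\cdots s_{j-1}(\alpha_j)=(1-c)\omega_j=\alpha_j-\sum_{i<j}(\alpha_i,\alpha_j)\pi_i .
\]
So $\eu{\pi_j}v$ is the coefficient of $\alpha_j$ in $v$. Write $i\preceq j$ if $\eu{\pi_i}{\pi_j}>0$. This is the partial order generated by the pairs $i<j$ that are adjacent in the Coxeter diagram. Renumbering along any linear extension changes neither $c$ nor the roots $\pi_j$.

Let $\Mov(w)$ be the image of $1-w$. For a subspace $M$, put $M^\perp:=\{v:\eu Mv=0\}$. The following facts are standard.

\begin{prop}[\cite{bw02,bw08,bj}]\label{prop:nc}
The map $w\mapsto\Mov(w)$ embeds $\NC$ in the poset of subspaces of $V$. Let $w\in\NC$ and $M=\Mov(w)$.
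\begin{enumerate}
\item $(M,\Phi\cap M,w)$ is a datum of rank $\ell(w)$, and $\Phi^+\cap M$ is adapted. Its Euler form is the restriction of that of $V$, and its noncrossing partitions form the interval $[e,w]$.
\item We have $M^\perp=\Mov(w^{-1}c)$ and $V=M\oplus M^\perp$. Projecting along $M$ identifies the interval $[w,c]$ with the noncrossing partitions of $M^\perp$.
\item A product $t_{\beta_1}\cdots t_{\beta_k}$ is an element of $\NC$ of length $k$ if and only if $\eu{\beta_i}{\beta_j}=0$ for all $i<j$.
\end{enumerate}
\end{prop}

We call the subspaces $\Mov(w)$ {\it noncrossing}, and the words in (3) {\it reduced}.

\begin{lemm}\label{lemm:order}
There is a total order on $\Phi^+$, beginning with $\pi_1,\dots,\pi_n$, such that
\begin{equation}\label{eq:order}
 \alpha<\beta\quad\Longrightarrow\quad \eu\alpha\beta\geq0\geq\eu\beta\alpha .
\end{equation}
\end{lemm}

\begin{proof}
By~\cite[Corollary~4.1]{speyer}, one can pass from $\Phi^+$ to $-\Phi^+$ through adapted positive systems, reversing at each step a root of $\Phi^+$ that can be numbered as the first simple root of the current system. Order $\Phi^+$ by the time of reversal. Suppose that $\alpha$ is about to be reversed and $\beta$ comes later. Then $\eu\alpha\beta$ and $-\eu\beta\alpha$ are the coefficients of $\alpha$ in $\beta$ and $t_\alpha\beta$, which are both positive for the current system. This gives~\eqref{eq:order}.

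The $\pi_j$ can be moved to the front. Indeed, $\eu{\pi_j}\beta\geq0$ for $\beta\in\Phi^+$, and $\eu{\pi_j}{\pi_i}=0$ for $i<j$. If $\beta\in\Phi^+$ is not one of the $\pi_i$, then $\eu\beta{\pi_j}=-\eu{\pi_j}{c^{-1}\beta}\leq0$.
\end{proof}

An order satisfying~\eqref{eq:order} is called {\it admissible}.

\subsection{The cluster complex}

Take as vertices $\Phi^+\cup c\Phi^+=\Phi^+\cup\{-\pi_1,\dots,-\pi_n\}$. A vertex $\gamma$ {\it obstructs} a vertex $\alpha$ if $\alpha$ is positive and $\eu\gamma\alpha<0$. A {\it face} is a set of vertices in which none obstructs another. In particular, $-\pi_j$ is compatible with all other negative vertices, and with the positive roots not involving $\alpha_j$.

\begin{prop}[\cite{fz,bw08,readingspeyer,bj}]\label{prop:ball}
After renaming $-\pi_j$ as $-\alpha_j$, this complex is the $c$-cluster complex, which is $\Gamma$ when $c=c_\bullet c_\circ$. The cones over the faces contained in $\Phi^+$ triangulate the cone spanned by the simple roots.
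\end{prop}

The induced subcomplex on $\Phi^+$ is the {\it positive complex}. If $M$ is noncrossing, the induced subcomplex on $\Phi^+\cap M$ is the positive complex of $M$, by Proposition~\ref{prop:nc}(1).

\subsection{Dualities}

A {\it duality} of a datum is an orthogonal involution $d$ with $d\Phi=\Phi$ and $dcd=c^{-1}$. It satisfies
\begin{equation}\label{eq:dual}
 \eu{du}{dv}=\eu vu .
\end{equation}
The involution $\varphi_d(w):=dw^{-1}d$ of $\NC$ acts on noncrossing subspaces by $M\mapsto dM$. We define
\[
 P(V,d):=\sum_{M\text{ noncrossing},\ dM=M}x^{n-\dim M},
 \qquad
 N(V,d):=\#\{w\in\NC:\varphi_d(w)=K(w)\}.
\]

Let $M=\Mov(w)$ be stable, so that $dwd=w^{-1}$. Then $d_M:=dw=w^{-1}d$ is an involution that inverts $w^{-1}c$. It therefore restricts to a duality of $M^\perp$. (For the cluster automorphism $\sigma$, this kind of conjugation relation on Kreweras complements is worked out in~\cite[Section~4.2]{jvcpf}.) Since $d_M$ and $d$ agree modulo $M$, the projection $p:V\to M^\perp$ along $M$ satisfies $pd=d_Mp$. In particular,
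\begin{equation}\label{eq:upper}
 P(M^\perp,d_M)=\sum_{M'\supseteq M}x^{n-\dim M'},
\end{equation}
where the sum is over stable noncrossing subspaces.

\section{Windows and their links}\label{sec:windows}

\begin{defi}
Let $\Phi^+$ be adapted and let $J$ be a lower ideal for $\preceq$. The associated {\it window} $\Sigma$ is the cluster complex with the vertices $-\pi_l$, $l\notin J$, deleted. We put
\[
 L(\Sigma):=\spn(\pi_j:j\in J)=\{v\in V:\eu{\pi_l}v=0\text{ for all }l\notin J\}.
\]
\end{defi}

A vertex of $\Sigma$ is {\it doubled} if its opposite is also a vertex. The doubled vertices are the $\pm\pi_j$ with $j\in J$, so they span $L(\Sigma)$. All other vertices are positive.

Links in cluster complexes are again cluster complexes~\cite{fz}. We need a linear version of this, which for quivers corresponds to Jasso's reduction~\cite{jasso}.

\begin{prop}\label{prop:link}
Let $f$ be a face of a window $\Sigma$. Then $M=\spn f$ is noncrossing. The projection $p$ along $M$ maps the link of $f$ isomorphically onto a window $\Sigma_f$ of $M^\perp$. The deleted vertices of $\Sigma_f$ are the $p(-\pi_l)$ with $l\notin J$ and $\eu{\pi_l}M=0$.
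\end{prop}

\begin{proof}
By iteration, we can assume $f=\{\beta\}$. Then $p(v)=v-\eu\beta v\beta$, and
\begin{equation}\label{eq:proj}
 \eu{p\gamma}{p\alpha}=\eu\gamma\alpha-\eu\gamma\beta\eu\beta\alpha .
\end{equation}
We first treat the full cluster complex. If $\beta=-\pi_j$, then $M^\perp$ is spanned by the $\alpha_i$ with $i\neq j$. The map $p$ fixes its positive roots, and $\eu{p\pi_i}v=\eu{\pi_i}v$ for $v\in M^\perp$. So the $p(-\pi_i)$, $i\ne j$, are its negative vertices, and the claim is clear.

Now let $\beta$ be positive. Extend an admissible order by putting the negative vertices last. The link consists of the $\gamma<\beta$ with $\eu\beta\gamma=0$, for which $p\gamma=\gamma$, and the $\gamma>\beta$ with $\eu\gamma\beta=0$, for which $p\gamma=t_\beta\gamma$. For the second kind we have $\eu{p\gamma}\beta=-\eu\beta\gamma$, and the following properties.
\begin{enumerate}
\item[(i)] If $\gamma=\pm\pi_j$, then $p\gamma$ has the sign of $\gamma$, because $\beta$ does not involve $\alpha_j$.
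\item[(ii)] If $p\gamma$ is positive, then $p\gamma>\beta$. Indeed $\gamma$ is positive by (i), so $p\gamma=\gamma$ or $\eu{p\gamma}\beta<0$.
\item[(iii)] If $\gamma$ is positive and $p\gamma$ is negative, then $-p\gamma<\beta$, because $\eu{-p\gamma}\beta>0$.
\end{enumerate}

{\it Vertices.} Let $\delta\in M^\perp$ be a root. Its only possible preimages in the link are $\delta$ and $\gamma=t_\beta\delta=\delta-\eu\delta\beta\beta$, and we have $\eu\gamma\beta=0$. If $\delta$ is positive and $\delta<\beta$, then $\delta$ is a preimage, and it is the only one by (ii). If $\delta$ is positive and $\delta>\beta$, then $\gamma$ is positive and $\gamma>\beta$, so $\gamma$ is the only preimage.

If $\delta$ is negative, the only candidate is $\gamma$. When $\gamma$ is positive, we have $\eu\beta\gamma>0$, so $\gamma$ is in the link, and it is not a $\pi_j$ by (i). Thus $\gamma$ is in the link exactly when $c^{-1}\gamma=(t_\beta c)^{-1}\delta$ is positive. This is the condition for $\delta$ to be a vertex for $M^\perp$. So $p$ is a bijection on vertices.

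{\it Faces.} Let $\alpha$ and $\gamma$ be in the link. The last term of~\eqref{eq:proj} vanishes unless $\gamma<\beta<\alpha$.

Suppose that $\gamma$ obstructs $\alpha$. Then $\alpha<\gamma$, so $\eu{p\gamma}{p\alpha}<0$. If $p\alpha$ were negative, we would have $\beta<\alpha<\gamma$, and $-p\alpha<\beta$ by (iii). The inequality $\eu{p\gamma}{-p\alpha}>0$ would then force $p\gamma$ to be positive with $p\gamma\leq-p\alpha<\beta$, contradicting (ii). So $p\gamma$ obstructs $p\alpha$.

Conversely, suppose that $p\gamma$ obstructs $p\alpha$. Then $\alpha$ is positive by (i). If $\gamma<\beta<\alpha$, then $p\gamma<\beta<p\alpha$ by (ii), contradicting~\eqref{eq:order}. So $\eu\gamma\alpha=\eu{p\gamma}{p\alpha}<0$, and $\gamma$ obstructs $\alpha$.

{\it Windows.} Let $\beta$ be any vertex of $\Sigma$. A deleted vertex $-\pi_l$ is compatible with $\beta$ exactly when $\eu{\pi_l}\beta=0$, and its image is then a negative vertex. For $\gamma$ in the link of $\beta$ in $\Sigma$, we have $\eu{p\pi_l}{p\gamma}=\eu{\pi_l}\gamma\geq0$. If $p\gamma$ is negative, this number must be $0$. So the remaining negative vertices are indexed by a lower ideal.
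\end{proof}

A window is {\it symmetric} for a duality $d$ if $d$ induces an automorphism of it. If $f$ is a stable face of a symmetric window and $M=\spn f$, then $\Sigma_f$ is symmetric for $d_M$.

\section{Order-preserving mirrors}\label{sec:preserving}

Throughout this section and the next, $\Sigma$ is a symmetric window. For a stable face $f$, let $o(f)$ be the number of $d$-orbits in $f$, and $M_f=\spn f$.

\subsection{An almost symmetric positive system}

Since $d$ permutes the doubled vertices, there is an involution $\theta$ of $J$ with $d\pi_j=\pm\pi_{\theta j}$. By~\eqref{eq:dual}, $\theta$ reverses $\preceq$, and the sign is constant on each connected component of $J$.

\begin{lemm}
If $d\pi_j=+\pi_{\theta j}$, then $j$ is an isolated node of the Coxeter diagram.
\end{lemm}

\begin{proof}
Let $J_1$ be the component of $j$ in $J$. The map $d$ sends the positive roots supported on $J_1$ to those supported on $\theta J_1$, whether they are doubled or not. So it sends simple roots to simple roots. Now $\pi_i$ is simple exactly when $i$ is minimal. Hence, if $i$ is minimal in $J_1$, then $\theta i$ is both minimal and maximal in $\theta J_1$. By connectedness, $J_1=\{j\}$ and $\pi_j=\alpha_j$.

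A neighbor $l$ of $j$ would lie outside $J$ and satisfy $\eu{\alpha_l}{\pi_j}<0$. Then $\eu{\pi_{\theta j}}{d\alpha_l}<0$, although $d\alpha_l$ is not doubled and is therefore positive. So $j$ has no neighbor.
\end{proof}

If such a $j$ is not fixed by $\theta$, we replace $\alpha_j$ with $-\alpha_j$ in $\Phi^+$, which does not change $\Sigma$. So we can assume that $d\pi_j=-\pi_{\theta j}$ whenever $\theta j\neq j$.

The function $j\mapsto j-\theta j$ is strictly increasing for $\preceq$. Let $A$ and $A_0$ be the subsets of $J$ where it is negative and zero, respectively. Then $A_0$ is an antichain, and we can renumber so that $A$, $A_0$, $\theta A$ come first, in this order. Define
\[
 \Psi:=s_1\cdots s_{|A|}\Phi^+,\qquad R:=\{\pi_j:j\in A_0\},\qquad Y:=\Psi\setminus R .
\]

\begin{lemm}\label{lemm:Y}
The positive system $\Psi$ is adapted. The roots in $R$ are pairwise orthogonal and can be taken as its first simple roots. The subcomplex of $\Sigma$ induced on $\Psi$ is the positive complex of $\Psi$. Finally, $dY=Y$.
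\end{lemm}

\begin{proof}
Put $u=s_1\cdots s_{|A|}$. The first two claims follow from $c=u(s_{|A|+1}\cdots s_ns_1\cdots s_{|A|})u^{-1}$ and from $\pi_j=u\alpha_j$ for $j\in A_0$.

The set $\Psi$ is obtained from $\Phi^+$ by reversing the $\pi_j$ with $j\in A$. Lemma~\ref{lemm:order} gives $\eu\gamma{-\pi_j}\geq0$ for $j\in A$ and $\gamma\in\Psi$. So regarding these $-\pi_j$ as positive creates no new obstruction.

Lastly, $Y$ consists of the vertices that are not doubled and the orbits $\{-\pi_j,\pi_{\theta j}\}$ with $j\in A$.
\end{proof}

\subsection{Two alternating sums}

\begin{lemm}\label{lemm:P}
Summing over the stable faces contained in $Y$, we have
\[
 \sum_{f}(-1)^{o(f)}P(M_f^\perp,d_{M_f})=x^{n-|R|}(x+1)^{|R|}.
\]
\end{lemm}

\begin{proof}
By~\eqref{eq:upper}, the left-hand side is
\[
 \sum_{M}x^{n-\dim M}\sum_{f\subseteq Y\cap M}(-1)^{o(f)},
\]
where $M$ runs through the stable noncrossing subspaces. By the Hopf trace formula, the inner sum is minus the reduced Lefschetz number of $d$ on the subcomplex induced on $Y\cap M$.

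The positive complex on $\Psi\cap M$ triangulates a simplex. The set $R\cap M$ consists of vertices of this simplex, and spans a face of it that is not subdivided. The subcomplex on $Y\cap M$ is a deformation retract of the complement of that face, which is convex. So the inner sum is $0$ unless $Y\cap M$ is empty, in which case it is $1$. This happens exactly when $M$ is spanned by a subset of $R$, and all such spans are stable and noncrossing.
\end{proof}

For a symmetric window of rank $n$, define
\[
 \wt(\Sigma):=x^{n-\dim L(\Sigma)}\det\big(x-d\,|\,L(\Sigma)\big),
 \qquad
 H(\Sigma):=\sum_{g\in\Sigma,\ dg=g}\wt(\Sigma_g).
\]

\begin{lemm}\label{lemm:H}
Summing over the stable faces contained in $Y$, we have
\[
 \sum_f(-1)^{o(f)}H(\Sigma_f)=x^{n-|R|}(x+1)^{|R|}.
\]
\end{lemm}

\begin{proof}
The polynomial $H(\Sigma_f)$ is the sum of $\wt(\Sigma_g)$ over the stable faces $g\supseteq f$. By inclusion-exclusion on orbits, the left-hand side is the sum of $\wt(\Sigma_g)$ over the stable faces $g$ disjoint from $Y$. Such a face lies in $L=L(\Sigma)$, so Proposition~\ref{prop:link} gives
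\[
 \wt(\Sigma_g)=x^{n-|J|}\det(x-d\,|\,L/M_g).
\]
We compute in the basis $(\pi_j)_{j\in J}$ of $L$. Since $\eu{\pi_{\theta j}}{\pi_i}=0$ for $i,j\in A$, the face $g$ is obtained by the following independent choices.
\begin{itemize}
\item For $j\in A$, the orbit $\{\pi_j,-\pi_{\theta j}\}$ is omitted or included. This gives a factor $(x^2-1)+1=x^2$.
\item For $j\in A_0$ with $d\pi_j=-\pi_j$, the orbit $\{\pm\pi_j\}$ is not a face. This gives a factor $x+1$.
\item For $j\in A_0$ with $d\pi_j=\pi_j$, the node is isolated, and we include at most one of $\pm\pi_j$. This gives a factor $(x-1)+2=x+1$.
\end{itemize}
The result follows from $|J|=2|A|+|R|$.
\end{proof}

\begin{prop}\label{prop:HP}
For every symmetric window, $H(\Sigma)=P(V,d)$.
\end{prop}

\begin{proof}
We use induction on the rank. The sums in the two previous lemmas are equal, and their terms with $f\neq\varnothing$ agree. So their terms with $f=\varnothing$ agree.
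\end{proof}

\subsection{The bipartite case}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Take $c=c_\bullet c_\circ$ and $d=c_\bullet$, and let $J$ index $\Pi_\bullet$. The window is $\Gamma$ with $-\Pi_\circ$ deleted, and $d$ acts on it as $\sigma$.

Let $f$ be a stable face of the window, and let $z$ be the number of roots in $\Pi_\circ$ that appear in no element of $f$. The characteristic polynomial of $d$ is $(x-1)^a(x+1)^b$ on $V$, and $(x-1)^{f_1+f_2}(x+1)^{f_2}$ on $M_f$. Also, $d$ does not change the coefficients of the roots in $\Pi_\circ$. So Proposition~\ref{prop:link} gives
\[
 \wt(\Sigma_f)=x^z(x-1)^{a-z-f_1-f_2}(x+1)^{b-f_2}.
\]
The stable faces of $\Gamma$ are obtained by adding to such an $f$ any subset of the $z$ compatible vertices of $-\Pi_\circ$. Expanding $x^z=((x-1)+1)^z$, Proposition~\ref{prop:HP} becomes
\[
 x^nF_W(1/x)=\sum_{g\in\Gamma,\ \sigma(g)=g}(x-1)^{a-g_1-g_2}(x+1)^{b-g_2}.
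\]
This is~\eqref{eq:main}, and we see that all its exponents are nonnegative.

For the last statement, note that the cones over the faces of $\Gamma$ form a complete fan, by Proposition~\ref{prop:ball}. Extend $\sigma$ linearly on each cone. In the basis of simple roots, it keeps the coordinates $v_j$ indexed by $\Pi_\circ$, and replaces each other coordinate $v_i$ with
\[
 -v_i-\sum_{\alpha_j\in\Pi_\circ}(\alpha_i,\alpha_j)\max(v_j,0).
\]
Its fixed set thus projects homeomorphically onto $\mathbb R^{\Pi_\circ}$. So the stable faces, seen as sets of orbits, form a simplicial sphere of dimension $a-1$. By the multigraded Dehn--Sommerville relations~\cite[Section~II.7]{stanley}, the series
\begin{equation}\label{eq:G}
 G(x):=\sum_{f\in\Gamma,\ \sigma(f)=f}\Big(\frac x{1-x}\Big)^{f_1}\Big(\frac{x^2}{1-x^2}\Big)^{f_2}
\end{equation}
satisfies $G(1/x)=(-1)^aG(x)$. Hence $F_W=(1-x)^a(1+x)^bG$ is palindromic.
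\end{proof}

The order-preserving mirrors are conjugate under powers of $K$, and $K$ reverses ranks. So they all have the same polynomial. In particular, $F_W$ is unchanged when $\Pi_\bullet$ and $\Pi_\circ$ are exchanged.

\section{Order-reversing mirrors}\label{sec:reversing}

Let $\mathcal A$ be the algebra with basis $\NC$ in which the product of $u$ and $v$ is $uv$ if $uv\in\NC$ and $\ell(uv)=\ell(u)+\ell(v)$, and is $0$ otherwise. Let $Z\in\mathcal A$ be the sum of all basis elements. The next lemma is a form of the shellability of $\NC$~\cite{abw}.

\begin{lemm}\label{lemm:Z}
For any admissible order on $\Psi$, $Z$ is the increasing product of the $1+t_\alpha$, $\alpha\in\Psi$.
\end{lemm}

\begin{proof}
By~\eqref{eq:order} and Proposition~\ref{prop:nc}(3), a subset of $\Psi$ is a face exactly when its decreasing word is reduced. Let $Z'$ be the decreasing product of the $1-t_\alpha$. The coefficient of $w$ in $Z'Z$ is the sum of $(-1)^{|f|}$ over the faces $f\subseteq\Psi\cap\Mov(w)$. This vanishes for $w\neq e$, by Proposition~\ref{prop:ball}. So $Z$ is the inverse of $Z'$, and we conclude because $t_\alpha^2=0$ in $\mathcal A$.
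\end{proof}

In particular, $c$ has a unique increasing reduced word. It consists of the simple roots of $\Psi$, since~\eqref{eq:order} forces adjacent simple roots to appear in the same order as in $c$.

We choose a symmetric admissible order as follows. Start from any admissible order, with position function $\nu$, and sort $Y$ by the value of $\nu(\alpha)-\nu(d\alpha)$. If $\alpha<\beta$ in $Y$ and one of $\eu\alpha\beta$, $\eu\beta\alpha$ is nonzero, then $d\beta<d\alpha$ by~\eqref{eq:dual}. So such a pair keeps its order, and ties can be broken freely. Placing $R$ first, we get an admissible order
\[
 R<Y_-<Y_0<Y_+,
\]
where $Y_0$ is the set of $d$-fixed roots of $Y$, and $d$ exchanges $Y_-$ and $Y_+$ while reversing the order. Distinct roots in $Y_0$ have both Euler pairings equal to $0$. For $I\subseteq Y_0$, let $t_I$ be the product of the corresponding reflections.

\begin{lemm}\label{lemm:N}
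Summing over the stable faces contained in $Y$, we have
\[
 \sum_f(-1)^{o(f)}N(M_f^\perp,d_{M_f})=
 \begin{cases}(-1)^n&\text{if }R=\varnothing,\\0&\text{otherwise.}\end{cases}
\]
\end{lemm}

\begin{proof}
The map $\varphi_d$ is an anti-automorphism of $\mathcal A$. For basis elements $g$ and $w$ with $\varphi_d(w)=w$, put $g\cdot w:=g\,w\,\varphi_d(g)$, computed in $\mathcal A$. Extended bilinearly, this makes the span of the fixed elements an $\mathcal A$-module.

Let $M=\Mov(w)$ be stable. With $g'=w^{-1}gw$, the equation $g\,w\,\varphi_d(g)=c$ becomes $g'\varphi_{d_M}(g')=w^{-1}c$. So $N(M^\perp,d_M)$ is the coefficient of $c$ in $Z\cdot w$.

The decreasing word of a stable face in $Y$ has the form $g\,t_I\,\varphi_d(g)$, where $g$ is a decreasing word in $Y_+$. So our sum is the coefficient of $c$ in
\[
 \Big(Z\prod^{\text{decr.}}_{\alpha\in Y_+}(1-t_\alpha)\Big)\cdot\sum_{I\subseteq Y_0}(-1)^{|I|}t_I
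 =\Big(\prod^{\text{incr.}}_{\alpha\in R\cup Y_-\cup Y_0}(1+t_\alpha)\Big)\cdot\sum_{I\subseteq Y_0}(-1)^{|I|}t_I,
\]
where we used Lemma~\ref{lemm:Z}. Consider a term $g\,t_I\,\varphi_d(g)$ on the right. A letter of $g$ from $R\cup Y_0$ would also appear in $\varphi_d(g)$, and a reduced word has no repeated letter. So only words $g$ in $Y_-$ contribute, and the whole word is then increasing.

We are thus counting, with sign $(-1)^{|I|}$, the stable subsets of $Y$ whose increasing word is a reduced word for $c$. The only candidate is the simple system of $\Psi$. If $R\neq\varnothing$, it is not contained in $Y$. If $R=\varnothing$, then $d$ preserves $\Psi$ and its simple system, and $|I|\equiv n\pmod 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:reverse}]
Compare Lemma~\ref{lemm:N} with Lemma~\ref{lemm:P} at $x=-1$. By induction on the rank, $N(V,d)=P(V,d)|_{x=-1}$ whenever a symmetric window exists. Since $F_W$ is palindromic, $N_W=F_W(-1)$.

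We can assume $a\leq b$. At $x=-1$, only the faces with $f_2=b$ contribute to~\eqref{eq:main}, and we always have $f_1+f_2\leq a$. So there is no such face if $a<b$. If $a=b$, these faces are exactly the stable clusters, and each contributes $1$.
\end{proof}

\section{Fixed maximal chains}\label{sec:chains}

For a datum with group $W$ and duality $d$, let $m(W,d)$ be the number of maximal chains of $\NC$ fixed by $\varphi_d$. Let $e(W,d)$ be the average, over $g$ in the coset $Wd$, of the number of maximal chains of the intersection lattice fixed by $g$. If $d\in W$, then $e(W,d)=E(W)$ by Burnside's lemma.

\begin{proof}[Proof of Theorem~\ref{theo:euler}]
We show that $m(W,d)=e(W,d)$ by induction on the rank. Both vanish if $d$ moves an irreducible component. Otherwise, each is the product of its values on the components, times the multinomial coefficient counting shuffles. So we can assume that $W$ is irreducible.

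Let $W_i$ be the stabilizer of $\omega_i$. Each line of the intersection lattice contains exactly two vectors of $\bigsqcup_iW\omega_i$. Sorting chains by their line gives
\[
 e(W,d)=\frac12\sum_{(i,\varepsilon)}e(W_i,g_{i,\varepsilon}).
\]
Here the sum is over the pairs with $\varepsilon=\pm1$ and $\varepsilon d\omega_i\in W\omega_i$, and $W_ig_{i,\varepsilon}$ is the set of $g\in Wd$ such that $g\omega_i=\varepsilon\omega_i$.

The noncrossing hyperplanes are the Euclidean orthogonals of the vectors in $(1-c)^{-1}\Phi$. By~\cite{steinberg}, these are the $nh$ distinct vectors $c^k\omega_i$, and this set is stable under $\pm d$. Also, the maps $\varphi_{d'}$ for $d'\in\langle c\rangle d$ are conjugate under powers of $K$, so they fix equally many maximal chains. Average over these $h$ dualities and sort chains by their hyperplane. This gives
\[
 m(W,d)=\frac12\sum_{i,\varepsilon}\ \sum_{d'\in\langle c\rangle d,\ d'\omega_i=\varepsilon\omega_i}m(W_i,d').
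\]
Since $\varepsilon d\omega_i$ is one of the $c^k\omega_j$, the inner sum has one term if $\varepsilon d\omega_i\in W\omega_i$, and none otherwise. That term has $d'\in W_ig_{i,\varepsilon}$, so the induction hypothesis completes the proof.
\end{proof}

\section{The infinite families}\label{sec:classical}

We now prove Theorem~\ref{theo:table} for the infinite families. By Theorem~\ref{theo:reverse}, $N_W$ can be read from $F_W$.

\subsection{Types $A$, $B$ and $I$}

In type $A_n$, the value of $F_W(1)$ is in~\cite{callansmiley}. In the model of noncrossing matchings of $2n+2$ points, the axis of an order-reversing mirror joins two of the points. In a fixed matching they are matched together, which leaves a noncrossing matching of the $n$ points on one side. This gives $N_W$.

In type $B_n$, we use centrally symmetric noncrossing partitions of a $2n$-gon. A block equal to its opposite is a {\it zero block}. Record the first and the last elements of the nonzero blocks, read clockwise. This gives a bijection onto the pairs $(X,X')$ of subsets of $\mathbb Z/n$ of equal size, and the rank is $n-|X|$; see~\cite{reiner}. A reflection $r$ of the polygon acts by $(X,X')\mapsto(rX',rX)$. So a fixed point is given by an arbitrary $X$, and $F_W=(1+x)^n$.

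In type $I_2(h)$, the number of reflections commuting with $c_\bullet$ is $2$ for even $h$ and $1$ for odd $h$.

\subsection{Type $D$}

Let $m=n-1$. In the model of Athanasiadis and Reiner~\cite{ar}, the labels $\pm n$ sit at the center of a $2m$-gon. Deleting them leaves a noncrossing partition of type $B_m$. If it has a zero block, then $\pm n$ belong to that block. Otherwise, $n$ is a singleton or joins a block visible from the center.

One of $c_\bullet,c_\circ$ involves both ends of the fork of the diagram. It negates the central label and a vertex of the polygon. Its opposite, which acts in the same way on subspaces, fixes $n$ and reflects the polygon in an axis through two vertices.

Let $Q_m$ be the rank generating function of the type $B_m$ partitions that are symmetric in this axis and have no zero block. Each of them has exactly two symmetric visible blocks, namely the first ones met along the two half-axes. So
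\begin{equation}\label{eq:D}
 F_{D_n}=x\big((1+x)^m-Q_m\big)+(1+2x)Q_m=x(1+x)^m+(1+x)Q_m .
\end{equation}

Let $m$ be odd, and put $Q_m^*=x^mQ_m(1/x)$. Since $F_{D_n}$ is palindromic, we have
\[
 Q_m-Q_m^*=(1-x)(1+x)^{m-1}.
\]
Our partitions are also symmetric in the perpendicular axis, which passes through midpoints of sides. The Kreweras complement is drawn on these midpoints, and it exchanges partitions with and without a zero block. So $Q_m+Q_m^*=(1+x)^m$. We get $Q_m=(1+x)^{m-1}$ and $F_{D_n}=(1+x)^n$.

Let $m$ be even. The perpendicular axis now passes through two vertices $\pm v$, and deleting them leaves a partition counted by $Q_{m-1}$. Conversely, $v$ can be put back as a singleton, or added to the nearest block that crosses its half-axis. There is no such block exactly when the partition is determined by a symmetric noncrossing partition of the $m-1$ points on one side. So
\[
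 Q_m=(1+x)Q_{m-1}-xF_{A_{m-2}},
\]
and~\eqref{eq:D} gives the announced formula.

\section{Final remarks and perspective}

\begin{itemize}
\item Stier, Wellman and Xu~\cite{swx} compare the number of stable clusters with $q,t$-Catalan numbers at $(q,t)=(1,-1)$. Theorem~\ref{theo:reverse} shows what this number counts in $\NC$ when $a=b$: the fixed points of an order-reversing mirror, and also those of an order-preserving mirror with the sign $(-1)^{\ell(w)}$.
\item The unsigned counts $17$, $47$ and $278=2\cdot139$ indicate that one should not expect a product formula in the degrees.
\item We have not treated $m$-divisible noncrossing partitions. A first step would be an analog of Proposition~\ref{prop:link} for the generalized cluster complex.
\end{itemize}

\appendix
\section{Explicit computations in the exceptional types}\label{sec:app}

Let $B=(2\delta_{ij}-(\alpha_i,\alpha_j))$ be the weighted adjacency matrix of the diagram. Put $U_{-1}=0$, $U_0=1$ and $U_{r+1}=BU_r-U_{r-1}$. Following~\cite{steinberg,fz}, we label the vertices of $\Gamma$ by pairs $(i,k)$, with $k$ even exactly when $\alpha_i\in\Pi_\circ$:
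\[
 (i,0)=-\alpha_i,\qquad
 (i,k)=\underbrace{c_\bullet c_\circ\cdots}_{k-1}\,\alpha_i=(U_{k-1}+U_{k-2})\alpha_i\quad(1\leq k\leq h+1).
\]
We set $(i,k+h+2)=(i^*,k)$, where $\alpha_{i^*}=-w_0\alpha_i$. Then $\sigma(i,k)=(i,-k)$, and $(i,k)\mapsto(i,k+2)$ is an automorphism.

Vertices with the same $k$ are compatible. For $1\leq k-l\leq h+1$, the vertices $(i,k)$ and $(j,l)$ are compatible exactly when $(U_{k-l-2})_{ij}=0$. To see this, rotate $(j,l)$ to $-\alpha_j$ and read off the coefficient of $\alpha_j$.

In the exceptional types $h$ is even. The fixed vertices are the $(j,0)$, written $j$, and the $(j,h/2+1)$ with $j^*=j$, written $j'$. Each of these two families is a face, and we call an edge between them {\it mixed}. Any other orbit $\{(i,k),(i,-k)\}$ is written $i_k$, and is called a {\it pair} if it is an edge. For $k\leq h/2$, this means $(U_{2k-2})_{ii}=0$.

We use Bourbaki's numbering, and in type $H$ the bond $5$ joins the nodes $1$ and $2$. The rule above gives the following lists. In type $E$, each pair is followed by the fixed vertices compatible with it.
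\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
&\text{fixed vertices}&\text{mixed edges}&\text{pairs}\\\hline
H_3&2;\ 2'&&\\\hline
F_4&1,3;\ 2',4'&14'&1_2,\ 4_5\\\hline
H_4&2,4;\ 2',4'&44'&4_2,\ 4_8,\ 4_{14}\\\hline
E_6&1,4,6;\ 2'&12',62'&1_2\{4,6\},\ 6_2\{1,4\},\ 1_6\{1,2'\},\\
&&&6_6\{6,2'\},\ 2_5\{\},\ 3_7\{2'\}\\\hline
E_7&1,4,6;\ 1',4',6'&11',16',61'&1_2\{4,6\},\ 1_8\{4',6'\},\\
&&&7_3\{1,4,6'\},\ 7_7\{6,1',4'\}\\\hline
E_8&1,4,6,8;&11',18',81',&8_2\{1,4,6,8'\},\ 8_4\{1,4,8,1'\},\ 8_8\{6,8,6',8'\},\\
&1',4',6',8'&68',86',88'&8_{12}\{1,1',4',8'\},\ 8_{14}\{8,1',4',6'\},\\
&&&1_2\{4,6,8\},\ 1_8\{\},\ 1_{14}\{4',6',8'\},\\
&&&7_3\{1,4\},\ 7_{13}\{1',4'\}
\end{array}
\]
In type $E_8$, we also need the $30$ compatibilities between pairs:
\begin{itemize}
\item $1_8$ is compatible with the nine other pairs;
\item $8_2,8_8,8_{14},8_4,8_{12}$ form a $5$-cycle;
\item $1_2$ is compatible with $8_2,8_4,8_8,8_{14},7_3$, and $7_3$ with $8_2,8_4,8_{12}$;
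\item the previous item also holds with each subscript $k$ replaced by $16-k$.
\end{itemize}

Let $f_{ij}$ be the number of stable faces with $i$ fixed vertices and $j$ pairs. Since $\Gamma$ is a flag complex, the lists give the following values, and hence the first coefficients of the series~\eqref{eq:G}. Blank entries are not needed.
\[
\begin{array}{l|c|cccccccc|l}
&(a,b)&f_{10}&f_{20}&f_{01}&f_{30}&f_{11}&f_{40}&f_{21}&f_{02}&G\\\hline
H_3&(1,2)&2&&&&&&&&1,2\\
F_4&(2,2)&4&3&2&&&&&&1,4,9\\
H_4&(2,2)&4&3&3&&&&&&1,4,10\\
E_6&(3,3)&4&5&6&2&9&&&&1,4,15,25\\
E_7&(3,4)&6&9&4&4&10&&&&1,6,19,38\\
E_8&(4,4)&8&18&10&16&30&5&33&30&1,8,36,90,218
\end{array}
\]
Multiplying by $(1-x)^a(1+x)^b$ gives $F_W$ up to degree $\lfloor n/2\rfloor$. The other coefficients follow because $F_W$ is palindromic. This completes the proof of Theorem~\ref{theo:table}.

\end{document}
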